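\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Detection at Any Load\\ for Random Sub-Channeling in OFDM}
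\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random sub-channeling lets an OFDM receiver detect more users than it has sub-carriers. Wunder, Flinth and Gro\ss{} established this with a long argument involving mutual coherence, the Hanson--Wright inequality and concentration of quartic Gaussian polynomials. We prove their detection theorem, with its hypotheses and its failure bound, from a variance computation and Bernstein's inequality. There are three ingredients: i) If the sub-carriers are redrawn in every time-slot, the mean interference is exactly the same on all unused pilots, so it can be added to the threshold. ii) If they are drawn once, a covering argument shows that the interference is small. iii) In both cases the detector averages independent subexponential variables, so the noise needs no separate analysis. The failure bound also covers pilot collisions, provided that for fixed sub-carriers the DFT size is large in terms of the constants of the theorem. A counterexample shows that this proviso cannot be removed.
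\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ctivity} detection over several time-slots amounts to finding the common support of a family of sparse vectors. Perhaps the simplest method is to correlate each observation with the columns of the measurement matrix and to average the squared correlations. Wakin et al.\ \cite{Wakin} used this statistic in distributed compressed sensing. Gribonval et al.\ \cite{Gribonval} analysed it for a fixed dictionary and random coefficients, where its performance is governed by sums of squared inner products between columns. Ramesh, Murthy and Tyagi \cite{Ramesh,Ramesh2} studied it for independent matrices with independent entries. They observed that its bias is the same in all coordinates, and controlled its fluctuations by subexponential tail bounds.

Following their conference paper \cite{WFGconf}, Wunder, Flinth and Gro\ss{} \cite{WFG} built a random access scheme on a hierarchical version of this detector. The sub-carriers of an OFDM system are split at random into sub-channels, each of which receives logarithmically many users. Their main theorem says that detection within a sub-channel is reliable at any fixed load, given polylogarithmically many pilots and time-slots. Its proof, the only one we know of, removes the randomness in three rounds. The data are handled by the Hanson--Wright inequality. The resulting variance term is a quartic polynomial in the noise, which calls for the inequality of Adamczak and Wolff \cite{AW} and for estimates of four derivative tensors. The remaining terms are bounded through the mutual coherence.

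Our proof conditions on the data when the sub-carriers vary, and on the sub-carriers when they are fixed. Either way, each correlation is then a subgaussian variable, noise included, with an explicit second moment. One application of Bernstein's inequality over the time-slots finishes the argument. No result of \cite{WFG} is used, and the standard inequalities that we need are stated in the appendix.

Several ideas are borrowed. The count of users and collisions follows \cite{WFG}. The common bias and the subexponential averaging appear in \cite{Ramesh}, and the use of summed squared correlations for a fixed matrix appears in \cite{Gribonval}. Lemma~\ref{lem:fixed} is akin to the off-support incoherence estimates of Cand\`es and Plan \cite{CP}, and we prove it by the covering method familiar from \cite{BDDW}.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:capture} bounds the load of a sub-channel. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:counter}, on which the proof does not depend, contains the counterexample. Table~\ref{tab:notation} collects the notation.

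\begin{table}[h]
\centering
\begin{tabular}{c|l}
$n$, $u$, $t$ & Numbers of sub-carriers, users and time-slots\\
$c$, $m$ & Number and size of the sub-channels\\
$r$ & Number of pilots per sub-channel\\
$s$, $k_s$ & Length and sparsity of the channel impulse responses\\
$K$, $k_u$ & Number of users in the sub-channel, and twice its mean\\
$L$, $N$ & Abbreviations for $\log(n)$ and $r\binom{s}{k_s}$
\end{tabular}
\caption{Nomenclature}
\label{tab:notation}
\end{table}

\section{Model description}\label{sec:model}

We use the model of \cite{WFG}. Write $[n]=\{0,\dots,n-1\}$ and $L=\log(n)$. Throughout, $2\le rs\le n$ and $t\ge2$, so that the conditions on $t$ below are meaningful. The letter $C$ denotes absolute constants.

The $n$ sub-carriers are divided at random into $c$ sub-channels of size $m=\lfloor n/c\rfloor$, and any remainder is left unused. Each of $u$ users picks one sub-channel and one of its $r$ pilots, uniformly and independently. User $k$ has a fixed $k_s$-sparse channel impulse response $\bh_k'\in\C^s$ and sends the symbol $d_k^i$ in time-slot $i\in[t]$.

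Fix a sub-channel. We call the users' choices the \emph{allocation}, write $K$ for the number of users in this sub-channel, and put $k_u=2u/c$. Sums over $k$ run over these $K$ users. A \emph{collision} occurs if two of them pick the same pilot.

\subsection{Proxy measurement model}

Pilot $\ell\in[r]$ corresponds to the \emph{block} $\{\ell s,\dots,\ell s+s-1\}\subseteq[n]$. A block is \emph{active} if its pilot has been picked. Let $\bh_k\in\C^n$ equal $\bh_k'$ on the block of user $k$ and zero elsewhere, and set
\[
\bh=\sum_k\bh_k,\qquad \bh^i=\sum_k d_k^i\bh_k .
\]
In time-slot $i$ the receiver observes
\[
\bb^i=\bA^i(\bh^i+\bz^i),\qquad
\bA^i=\big(m^{-1/2}e^{-2\pi\iota px/n}\big)_{p\in\calB^i,\,x\in[n]},\qquad
\bz^i\sim\mathcal{CN}\big(0,\tfrac{\sigma^2m}{n^2}\bI_n\big).
\]
Each $\calB^i$ is a uniformly random $m$-element subset of $[n]$. These sets are either all equal or independent. The allocation, the data, the family $(\calB^i)$ and the individual noise vectors are mutually independent.

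Let $\bE^i=(\bA^i)^*\bA^i-\bI_n$. The correlations split into signal, interference and noise:
\begin{equation}\label{eq:split}
\bg^i:=(\bA^i)^*\bb^i=\bh^i+\bE^i\bh^i+\bw^i,\qquad \bw^i=(\bA^i)^*\bA^i\bz^i .
\end{equation}
The columns of $\bA^i$ are unit vectors and $\bA^i(\bA^i)^*=\frac nm\bI_m$. Hence, given the allocation, the data and the matrices, each entry $\bw^i(x)$ has the law $\mathcal{CN}(0,\sigma^2/n)$.

\subsection{The detection algorithm}

By a \emph{support} we mean a $k_s$-element subset $\omega$ of a single block. There are $N=r\binom{s}{k_s}$ supports. Put
\[
\onu(\omega)=\frac1t\sum_{i\in[t]}\sum_{x\in\omega}\abs{\bg^i(x)}^2 .
\]
The \emph{score} of a block is the largest value of $\onu$ on its supports. The algorithm outputs the set $\calI$ of blocks whose score exceeds a threshold $\vartheta$, keeping only the $\lfloor k_u\rfloor$ highest if there are more. This is the detector of \cite{WFG}, with the statistic divided by $t$. The classification is \emph{correct} if $\calI$ is the set of active blocks.

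\section{Sparsity capture effect}\label{sec:capture}

Call the allocation \emph{regular} if $K\le k_u$ and there is no collision in the sub-channel.

\begin{proposition}\label{prop:capture}
Let $\beta,\epsilon>0$, $c=\lceil u/(4\beta L)\rceil$ and $r\ge8\beta^2L^2/\epsilon$. Then $k_u\le8\beta L$, and the allocation is regular except with probability smaller than $\epsilon+n^{-\beta}$.
\end{proposition}

\begin{proof}
Put $\lambda=u/c\le4\beta L$, so that $k_u=2\lambda$. A union bound over pairs of users bounds the probability of a collision by $\binom u2/(c^2r)<\lambda^2/(2r)\le\epsilon$.

If $c\le2$, then $K\le u\le k_u$. If $c\ge3$, then $\lambda>4\beta L(c-1)/c\ge\frac83\beta L$. Since $\E\,2^K=(1+1/c)^u\le e^\lambda$ and $\frac83\log(4/e)>1$, Markov's inequality gives $\Prob(K>2\lambda)\le(e/4)^\lambda\le n^{-\beta}$.
\end{proof}

\section{Detection analysis -- Main result}\label{sec:main}

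The assumptions on data and channels are those of \cite{WFG}.
\begin{quote}
\textbf{Assumption 1:} The symbols $d_k^i$, $k\in[u]$, $i\in[t]$, are i.i.d., have mean zero and have modulus one.

\textbf{Assumption 2:} Every user satisfies $\frac34\le\norm{\bh_k'}^2\le\frac54$.
\end{quote}
The implicit constant in the noise condition below may be any fixed number. All other constants hidden in $\lesssim$ and $\gtrsim$ depend only on that number and on the fixed numbers $C_o$ and $\kappa$.

\begin{theorem}\label{th:main}
Fix $C_o>0$ and $\kappa>2$, and put $\beta=\frac{16\kappa}{3C_o}$. Let $\epsilon>0$, and suppose that
\[
r\ge8\beta^2\log(n)^2\epsilon^{-1},\qquad
\sigma^2\lesssim\frac{u}{\log(n)^2}\norm{\bh}^2 .
\]
Suppose also that one of the following holds.
\begin{enumerate}
\item The $\bA^i$ are all equal, and
\[
\frac nu\ge C_ok_s^2\log(n),\qquad
\frac{t}{\log(t)^2}\gtrsim(\log(r)+k_s\log(s))^2 .
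\]
\item The $\bA^i$ are independent, and
\[
\frac nu\ge C_ok_s^2,\qquad
\frac{t}{\log(tn)^4}\gtrsim(\log(r)+k_s\log(s))^2 .
\]
\end{enumerate}
Then $m$ and $\vartheta$ can be chosen so that the classification in a given sub-channel is correct except with probability smaller than
\begin{equation}\label{eq:bound}
\epsilon+n^{-\beta}+n^{2-\kappa}+\Big(tr\tbinom{s}{k_s}\Big)^{1-\kappa}.
\end{equation}
Moreover, the bound still holds when a collision is also counted as a failure, provided in case 1 that $n\ge n_0(C_o,\kappa)$.
\end{theorem}

\begin{remark}
The statement up to \eqref{eq:bound} is the main theorem of \cite{WFG}. The last sentence adds that each detected block belongs to exactly one user. Its proviso cannot be dropped (Section~\ref{sec:counter}). Without optimizing constants, we take
\begin{equation}\label{eq:n0}
\log(n_0)=109^2\beta\,(1+26\beta/\kappa)^2 .
\end{equation}
The noise condition involves the random quantity $\norm{\bh}^2$. We use it only after fixing the allocation, and the proof is the same if $\norm{\bh}^2$ is replaced there by its nominal size $k_u$.
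\end{remark}

\subsection{A proof sketch}

We look for a \emph{floor} $F$ such that $\E\,\onu$ is close to $F$ on inactive blocks and exceeds $F$ by a constant on the true supports. The floor need not be small, and this is why the load can be arbitrary. Lemma~\ref{lem:sampling} provides the floor for independent matrices, and Lemma~\ref{lem:fixed} does so for a fixed matrix. Lemma~\ref{lem:average} turns the gap in expectation into correct classification.

\subsection{Auxiliary results}

In the first two lemmas, $\calB$ and $\bE$ stand for any one $\calB^i$ and $\bE^i$. The norms $\norm{\cdot}_{\psi_1}$, $\norm{\cdot}_{\psi_2}$ and the facts (F1)--(F3) are recalled in the appendix. We put
\[
\rho=\frac{n-m}{m(n-1)}\le\frac1m .
\]
The starting point is that an interference term is the mean of a sample drawn without replacement.

\begin{lemma}\label{lem:sampling}
Fix $\bv\in\C^n$ and $x\in[n]$, and let $W=(\bE\bv)(x)$. Then
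\begin{equation}\label{eq:moments}
\E W=0,\qquad
\E\abs W^2=\rho\big(\norm\bv^2-\abs{\bv(x)}^2\big),\qquad
\norm W_{\psi_2}^2\le C\norm\bv_1^2/m .
\end{equation}
For $\bv\neq0$ and $\tau>0$ we also have
\begin{equation}\label{eq:tail}
\Prob(\re W\ge\tau)\le\exp\Big(-\frac{m\tau^2}{2\norm\bv^2+2\tau\norm\bv_1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
W=\frac1m\sum_{p\in\calB}f(p),\qquad f(p)=\sum_{y\ne x}\bv(y)e^{2\pi\iota p(x-y)/n}.
\]
Clearly $\abs f\le\norm\bv_1$. By orthogonality of characters, $f$ has mean zero and mean square $V=\norm\bv^2-\abs{\bv(x)}^2$ on $[n]$. Thus $\E W=0$, and (F1) applied to $\re f$ gives \eqref{eq:tail}.

Since $\sum_pf(p)=0$, the average of $f(p)\overline{f(q)}$ over pairs $p\ne q$ is $-V/(n-1)$. Therefore
\[
\E\abs W^2=\frac1{m^2}\Big(mV-\frac{m(m-1)}{n-1}V\Big)=\rho V .
\]
Finally, apply \eqref{eq:tail} to $\pm\bv$ and $\pm\iota\bv$. For $\tau\le\norm\bv_1$ this gives $\Prob(\abs W\ge\sqrt2\tau)\le4\exp(-m\tau^2/(4\norm\bv_1^2))$, and for larger $\tau$ the probability is zero. The $\psi_2$ bound follows from (F2).
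\end{proof}

\begin{lemma}\label{lem:fixed}
Fix an allocation with $K\ge1$ and no collision. Except with probability at most $n\,25^K\exp\big(-m/(192k_s\sqrt K)\big)$,
\begin{equation}\label{eq:small}
\sum_k\abs{(\bE\bh_k)(x)}^2\le\frac1{16k_s}\qquad\text{for all }x\in[n].
\end{equation}
\end{lemma}

\begin{proof}
Take a $\frac12$-net of the unit sphere of $\C^K=\mathbb R^{2K}$ with at most $5^{2K}$ points \cite[Cor.~4.2.13]{Vershynin}. Suppose that \eqref{eq:small} fails at $x$. Let $\xi=((\bE\bh_k)(x))_k$, and pick a net point $\alpha$ within distance $\frac12$ of $\xi/\norm\xi$. Then $\bv=\sum_k\overline{\alpha_k}\bh_k$ satisfies
\[
\re(\bE\bv)(x)=\re\sum_k\overline{\alpha_k}\xi_k\ge\frac{\norm\xi}2\ge\tau:=\frac1{8\sqrt{k_s}} .
\]
Now fix $x$ and $\alpha$. The $\bh_k$ are $k_s$-sparse and lie in distinct blocks, so $\norm\bv^2\le\frac54$ and $\norm\bv_1\le\sqrt{Kk_s}\,\norm\bv$. Hence $2\norm\bv^2+2\tau\norm\bv_1\le3\sqrt K$. By \eqref{eq:tail}, the event $\re(\bE\bv)(x)\ge\tau$ has probability at most $\exp(-m/(192k_s\sqrt K))$. Sum over $x$ and $\alpha$.
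\end{proof}

The last lemma will be applied to conditional distributions.

\begin{lemma}\label{lem:average}
Fix an allocation with $K\le k_u$. Suppose that the $\bg^i$ are independent and that, for some $F\ge0$ and $M\ge1$,
\begin{enumerate}
\item[(a)] $\E\,\onu(\omega)\le F+\frac1{16}$ for every support in an inactive block;
\item[(b)] $\E\,\onu(\omega)\ge F+\frac38$ for some support in each active block;
\item[(c)] $\sum_{x\in\omega}\norm{\bg^i(x)}_{\psi_2}^2\le M$ for all $i$ and all supports $\omega$.
\end{enumerate}
Then the classification with $\vartheta=F+\frac14$ is correct except with probability at most $2N\exp(-t/(CM^2))$.
\end{lemma}

\begin{proof}
By (c), (F2) and the triangle inequality, $\onu(\omega)$ is an average of $t$ independent variables of $\psi_1$-norm at most $M$. By (F3) and a union bound, $\abs{\onu(\omega)-\E\,\onu(\omega)}<\frac1{16}$ for all $N$ supports, outside an event of the stated probability. Inactive blocks then score below $F+\frac18$. Active blocks score above $F+\frac5{16}$, and there are at most $k_u$ of them.
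\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Until Step 5, assume in case 1 that $n\ge n_0$.

\emph{Step 1: Parameters.} Choose $c$ as in Proposition~\ref{prop:capture} and condition on a regular allocation. This excludes collisions and costs less than $\epsilon+n^{-\beta}$. We then have $\norm\bh^2\le\frac54k_u\lesssim L$. In both cases $u/n\lesssim k_s^{-2}$, so the noise condition gives
\begin{equation}\label{eq:noise}
k_s\sigma^2/n\lesssim1 .
\end{equation}
If $c=1$, then $\bE^i=0$ and $\rho=0$. If $c\ge2$, then $c\le u/(2\beta L)$. So $n/c$ is at least $\frac{32}3\kappa k_s^2L^2$ in case 1 and $\frac{32}3\kappa k_s^2L$ in case 2. Both numbers exceed $10$, and rounding down leaves
\begin{equation}\label{eq:m}
m\ge5\kappa k_s^2L^2\quad\text{(case 1)},\qquad
m\ge5\kappa k_s^2L\quad\text{(case 2)}.
\end{equation}
In particular, $\rho\le\frac12$ in all cases.

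\emph{Step 2: Independent matrices.} Condition on the data as well. The $\bg^i$ are then independent, and $\abs{\bh^i(x)}=\abs{\bh(x)}$ because there is no collision. By \eqref{eq:split} and \eqref{eq:moments},
\[
\E\abs{\bg^i(x)}^2=\abs{\bh(x)}^2+\rho\big(\norm\bh^2-\abs{\bh(x)}^2\big)+\sigma^2/n .
\]
Summing over $x\in\omega$ gives
\begin{equation}\label{eq:floor}
\E\,\onu(\omega)=F+(1-\rho)\norm{\bh_\omega}^2,\qquad F=k_s\big(\rho\norm\bh^2+\sigma^2/n\big).
\end{equation}
As $(1-\rho)\frac34\ge\frac38$, conditions (a) and (b) hold. Next, $\norm\bh_1^2\le k_uk_s\norm\bh^2\lesssim k_sL^2$. The triangle inequality in \eqref{eq:split}, together with \eqref{eq:moments}, \eqref{eq:noise} and \eqref{eq:m}, yields
\[
\sum_{x\in\omega}\norm{\bg^i(x)}_{\psi_2}^2
\le C\Big(\norm{\bh_\omega}^2+\frac{k_s\norm\bh_1^2}{m}+\frac{k_s\sigma^2}n\Big)\lesssim L,
\]
where the middle term is omitted if $c=1$. So (c) holds with $M\lesssim L$.

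\emph{Step 3: Equal matrices.} If $c=1$ or $K=0$, then \eqref{eq:small} is trivial. Otherwise, by Lemma~\ref{lem:fixed}, \eqref{eq:m} and $K\le8\beta L$, it fails with probability at most
\[
\exp\Big((1+26\beta)L-\frac{\kappa L^{3/2}}{109\sqrt\beta}\Big)\le n^{1-\kappa}\le n^{2-\kappa},
\]
where we used $n\ge n_0$ and \eqref{eq:n0}. Condition on a matrix satisfying \eqref{eq:small}. The $\bg^i$ are then independent, and
\[
\bg^i(x)=\sum_kd_k^i\,(\bh_k+\bE\bh_k)(x)+\bw^i(x)
\]
is a sum of independent centered terms, each Gaussian or of constant modulus. Adding variances and using (F2), we obtain, with $F=k_s\sigma^2/n$,
\begin{equation}\label{eq:equal}
\E\,\onu(\omega)=F+\sum_k\norm{(\bh_k+\bE\bh_k)_\omega}^2,\qquad
\sum_{x\in\omega}\norm{\bg^i(x)}_{\psi_2}^2\le C\,\E\,\onu(\omega).
\end{equation}
Here $\sum_k\norm{(\bh_k)_\omega}^2=\norm{\bh_\omega}^2$, while $\sum_k\norm{(\bE\bh_k)_\omega}^2\le\frac1{16}$ by \eqref{eq:small}. The triangle inequality in $\C^{K\times k_s}$ gives
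\[
\Big|\sqrt{\E\,\onu(\omega)-F}-\norm{\bh_\omega}\Big|\le\tfrac14 .
\]
This proves (a), and also (b), since $(\frac{\sqrt3}2-\frac14)^2>\frac38$. It also shows that $\E\,\onu(\omega)\le F+2$. By \eqref{eq:noise} and \eqref{eq:equal}, (c) holds with $M\lesssim1$.

\emph{Step 4: Time-slots.} Put $R=\log(r)+k_s\log(s)\ge\log(N)$. Both $R$ and $\log(t)$ are at least $\log2$, so $\log(tN)\le3R\log(t)$. It follows that $M^2\log(tN)\lesssim R^2\log(t)^2$ in case 1, and $M^2\log(tN)\lesssim R^2\log(tn)^4$ in case 2. With a suitable implicit constant, the hypothesis on $t$ therefore gives
\begin{equation}\label{eq:t}
t\ge C\kappa M^2\log(tN),
\end{equation}
where $C$ is the constant of Lemma~\ref{lem:average}. That lemma bounds the conditional failure probability by $2N(tN)^{-\kappa}\le(tN)^{1-\kappa}$. Adding the probabilities from Steps 1 and 3 gives \eqref{eq:bound}, with collisions counted as failures.

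\emph{Step 5: Case 1 with $n<n_0$.} Here only correct classification is claimed, and we take $c=1$. Then $\bE=0$ and $K=u\le k_u$. Since $n$ is bounded, so are $u$, $\norm\bh$ and $\sigma$. The derivation of \eqref{eq:equal} is valid for any allocation, and now gives $\E\,\onu(\omega)=F+\sum_k\norm{(\bh_k)_\omega}^2\lesssim1$. So (a)--(c) hold with $M\lesssim1$, and Step 4 bounds the failure probability by $(tN)^{1-\kappa}$.
\end{proof}

\begin{remark}
By \eqref{eq:t}, it is enough that $t\gtrsim\log(tN)$ in case 1 and $t\gtrsim\log(n)^2\log(tN)$ in case 2. In case 2 the data may be arbitrary fixed symbols of modulus one.
\end{remark}

\begin{remark}
The threshold must take the floor into account. The value $3\norm\bh^2/(10k_u)$ proposed in \cite{WFG} lies below the floor \eqref{eq:floor} once $k_sk_u\rho>\frac3{10}$, as happens at high load. Like that value, our threshold in case 2 involves $\norm\bh^2$, but the receiver can do without it. In all cases $\E\,\onu\ge F$. If some block is inactive, the smallest score thus lies in $(F-\frac1{16},F+\frac18)$ on the event used in Lemma~\ref{lem:average}. The smallest score plus $\frac3{16}$ is then also a valid threshold.
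\end{remark}

\section{Collision analysis for fixed sub-channels}\label{sec:counter}

Step 5 gives no control of collisions. We now show that no choice of parameters can provide it for all $n$ and $C_o$. Few sub-channels lead to collisions, and many sub-channels leave the detector too few possible outputs.

\begin{proposition}
Let the $\bA^i$ be equal, and take
\[
s=k_s=1,\quad r=n,\quad \sigma=0,\quad \kappa=3,\quad \epsilon=\tfrac12,\quad
u=\lceil n^{4/3}\rceil,\quad C_o=\frac n{uL}.
\]
For large $n$, and $t$ large enough, the hypotheses of case 1 hold, and \eqref{eq:bound} tends to $\frac12$ as $n\to\infty$. However, the probability of a correct classification without collision tends to $0$, uniformly in $c$, $t$ and $\vartheta$.
\end{proposition}

\begin{proof}
The first claim holds because $\beta=16uL/n$ has order $n^{1/3}L$. For the second, note that $\lambda=u/c\ge mn^{1/3}$. By Chebyshev's inequality, $\lambda/2\le K\le3\lambda/2$ except with probability at most $4n^{-1/3}$. Condition on such a $K$ and on the matrix, whose columns we call $\ba_x$.

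If $\lambda\ge n^{3/5}$, a collision is avoided with probability at most $\exp(-K(K-1)/(2n))$, which tends to $0$.

If $\lambda<n^{3/5}$, then $m^2\le\lambda^2n^{-2/3}\le\lambda n^{-1/15}$. Given that there is no collision, the set of active blocks is uniform among $\binom nK\ge2^{\lambda/2}$ sets, for large $n$. Since $K+1\le k_u$, a correct output has not been truncated, so it has the form
\[
\calI=\{x:\ba_x^*\bQ\ba_x>0\},\qquad \bQ=\frac1t\sum_i\bb^i(\bb^i)^*-\vartheta\bI_m .
\]
A real vector space of functions on $n$ points of dimension at most $D$ has at most $(n+1)^D$ positivity sets, by Dudley's bound on their VC dimension \cite{Dudley} and Sauer's lemma \cite{Sauer}. Hermitian $m\times m$ matrices form a real space of dimension $m^2$. The success probability is therefore at most $(n+1)^{\lambda n^{-1/15}}2^{-\lambda/2}$, which tends to $0$.
\end{proof}

\section{Conclusion}

The detection guarantee for random sub-channeling follows from the variance of a sample mean, one covering argument and Bernstein's inequality. Identity \eqref{eq:floor} explains why any load can be sustained: when the sub-carriers are redrawn, additional users raise the expected energy of all other supports by the same amount, and only the fluctuations have to be averaged out over time. Data recovery, which \cite{WFG} treats separately for systems that are not overloaded, has not been considered here.

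\appendix[Standard measure concentration inequalities]

\noindent\textbf{(F1) Bernstein's inequality without replacement} (\cite[Prop.~1.4]{BM}, based on \cite[Th.~4]{Hoeffding}). Let $f:[n]\to[-B,B]$ have mean zero and mean square at most $V$. For a uniformly random $m$-element set $\calB\subseteq[n]$ and $\tau>0$,
\[
\Prob\Big(\frac1m\sum_{p\in\calB}f(p)\ge\tau\Big)\le\exp\Big(-\frac{m\tau^2}{2V+\frac43B\tau}\Big).
\]

\noindent\textbf{(F2) Subgaussian variables} (\cite[Props.~2.5.2 and 2.6.1, Lemma~2.7.6]{Vershynin}; the complex case follows by taking real and imaginary parts). For $j=1,2$, the formula
\[
\norm X_{\psi_j}=\inf\{a>0:\E\exp(\abs{X/a}^j)\le2\}
\]
defines a norm, and $\norm{\,\abs X^2}_{\psi_1}=\norm X_{\psi_2}^2$. If $\Prob(\abs X\ge\tau)\le4e^{-\tau^2/a^2}$ for all $\tau>0$, then $\norm X_{\psi_2}\le Ca$. This applies in particular if $\abs X\le a$ or $X\sim\mathcal{CN}(0,a^2)$. Independent centered variables satisfy $\norm{\sum_kX_k}_{\psi_2}^2\le C\sum_k\norm{X_k}_{\psi_2}^2$.

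\medskip
\noindent\textbf{(F3) Bernstein's inequality for subexponential variables} (\cite[Cor.~2.8.3]{Vershynin}, after centering). If $X_i$, $i\in[t]$, are independent real variables with $\norm{X_i}_{\psi_1}\le M$, then for $0<\delta\le M$,
\[
\Prob\Big(\Big|\frac1t\sum_{i\in[t]}(X_i-\E X_i)\Big|\ge\delta\Big)\le2\exp\Big(-\frac{t\delta^2}{CM^2}\Big).
\]

\end{document}
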